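# Variance Breakdown of Every Regression Estimator: $n/p\to m\in(1,\infty)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In regression with a Gaussian design and $m$ observations per parameter, Donoho and Montanari showed that the worst-case variance of Huber's estimator under $\varepsilon$-contamination is finite exactly when $m\,I(F^*_\varepsilon)>1$. Here $I(F^*_\varepsilon)$ is Huber's minimal Fisher information. They left open whether other estimators could be far more robust.

We study this question when the gross errors have random positions and signs but arbitrary sizes. Huber's estimator keeps its breakdown point in this model. Let $m^*(\varepsilon)$ be the least number of observations per parameter at which some design and some estimator, at any computational cost, keep the error bounded. We prove that for every $\varepsilon\in(0,1)$,
$$\frac1{(1-\varepsilon)^2}\;\le\; m^*(\varepsilon)\;\le\;\frac1{I(F^*_\varepsilon)}\;\le\;\frac{\pi/2}{(1-\varepsilon)^2}.$$
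Thus every estimator, on every design, breaks down once $\varepsilon>1-1/\sqrt m$, and no procedure improves on Huber's sample size by more than a factor $\pi/2$. The lower bound holds in finite samples. It is deduced from the hard Lefschetz theorem for simplicial spheres.

For Gaussian designs we find the sharp constant as $\varepsilon\to1$, when a vanishing fraction of the clean responses may also be altered arbitrarily. The best estimator needs $m\sim 1/((1-\varepsilon)^2\ln2)$. Huber's estimator needs $8.9\%$ more.

## 1. Introduction

Huber's minimax estimator of location has finite asymptotic variance under any fraction $\varepsilon<1$ of symmetric gross errors [Hub64]. Donoho and Montanari [DM15] found that this property is lost in regression when the number of parameters is proportional to the number of observations. The variance becomes unbounded at a critical $\varepsilon$.

One could blame the convexity of Huber's loss, or the Gaussian design, or the wish for a fast algorithm. We show that breakdown persists, at nearly the same place, when all three are given up. It is forced by insensitivity to the sizes of the outliers.

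### 1.1 Gross Errors with Random Signs

Consider the linear model
$$Y=X\theta+W,\qquad X\in\mathbb R^{n\times p}\text{ of rank }p<n,$$
with rows $x_i$. Write $\alpha=1-\varepsilon$, and let $|\cdot|$ denote the Euclidean norm.

A *pattern* is a vector $s\in\{-1,0,1\}^n$. It records which observations are contaminated, and in which direction. Under the law $\pi_\varepsilon$ its entries are independent and take the values $0,1,-1$ with probabilities $\alpha,\varepsilon/2,\varepsilon/2$. The gross errors compatible with $s$ form the cone
$$C_s=\{u\in\mathbb R^n:\ s_iu_i=|u_i|\text{ for all }i\}.$$

Nature sees $X$, draws $s\sim\pi_\varepsilon$ and $Z\sim N(0,I_n)$ independently, and then chooses any
$$W=\tilde Z+U,\qquad U\in C_s,\qquad |\tilde Z_i|\le|Z_i|,\qquad \tilde Z_i=Z_i\text{ when }s_i=0. \tag{1}$$
Each $W_i$ has a contaminated normal law $(1-\varepsilon)\Phi+\varepsilon H_i$. Huber's model with symmetric $H$ is the case where the outlier sizes are i.i.d. In (1) they need not be independent.

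For an estimator $\hat\theta$, possibly randomized, put
$$r(X,\hat\theta,V)=\sup_{\theta,\,W}\ \mathbb P\big\{|X(\hat\theta-\theta)|^2/p>V\big\}.$$
A sequence of designs and estimators *resists* $\varepsilon$ if $\mathbb E\,r(X,\hat\theta,V)\to0$ for some fixed $V<\infty$. The expectation is over the design, if it is random. For the Gaussian design of [DM15], this loss is equivalent to their per-coordinate squared error, up to factors depending on $m$.

Let $m^*(\varepsilon)$ be the infimum of those $m$ for which some sequence with $n,p\to\infty$ and $n/p\to m$ resists $\varepsilon$. Let $m_G(\varepsilon)$ be the same infimum when $X$ must have i.i.d. $N(0,1)$ entries.

### 1.2 Breakdown of the Huber Estimate

By [DM15], Huber's estimator on a Gaussian design fails when $mI(F_\varepsilon^*)<1$, already for i.i.d. errors. When $mI(F_\varepsilon^*)>1$ it resists the whole class (1), as we check in Proposition 4.2. This is familiar from compressed sensing: the weak threshold for $\ell_1$ minimization [Don06] concerns *all* vectors on *most* sign patterns.

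For i.i.d. sizes much more is possible. Multiplying $Y$ by a matrix that annihilates $X$ turns the problem into sparse recovery. There Wu and Verdú [WV12] showed that optimal decoding needs only $m>1/\alpha$, and [DJM13] attained this efficiently with special matrices. Huber's loss needs $m$ of order $1/\alpha^2$; see also [dNS21]. The gap between $1/\alpha$ and $1/\alpha^2$ has been studied as a computational phenomenon, with evidence from statistical query lower bounds [DGKLP25].

### 1.3 Breakdown of Every Estimate

In model (1), the rate $1/\alpha^2$ is a limit on information. Our main result, Theorem 5.1, says that if $p/n>\alpha^2$, then for every design, every estimator and every $V$,
$$r(X,\hat\theta,V)\ \ge\ \frac12-\exp\Big\{-\frac n2\,\mathrm{kl}\Big(\frac pn\,\Big\|\,\alpha^2\Big)\Big\}. \tag{2}$$
Here $\mathrm{kl}(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$. Nothing is assumed about the conditioning or leverages of $X$.

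The reason is topological. The cones $C_s$ on which an estimator succeeds must not cross one another when projected to the $(n-p)$-dimensional residual space. They therefore form a simplicial complex that fits inside a sphere of dimension $n-p-1$. Such a complex has room for few patterns.

Model (1) is semirandom in the sense of [FK01]. A precedent for our conclusion is [MPW16], where a semirandom adversary that does not hurt convex programs is shown to move the information threshold of community detection.

### 1.4 The Sharp Constant for Gaussian Designs

On Gaussian designs we locate the optimal threshold at both ends of the range (Theorem 5.3). As $\varepsilon\to0$, both $m^*$ and $m_G$ equal $1+2\varepsilon+O(\varepsilon^2)$.

As $\varepsilon\to1$, allow Nature to alter a further $\alpha^{1.01}n$ responses arbitrarily. This is a vanishing fraction of the $\alpha n$ clean ones. The thresholds are then
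$$m\sim\frac{1}{\alpha^2\ln 2}\quad\text{for the best estimator},\qquad m\sim\frac{\pi}{2\alpha^2}\quad\text{for Huber's}.$$
Their ratio is $(\pi\ln2)/2=1.0887\ldots$.

### 1.5 Illustration

| $\varepsilon$ | 0.01 | 0.05 | 0.10 | 0.25 | 0.50 |
|---|---|---|---|---|---|
| Parameter count, $1/\alpha$ | 1.01 | 1.05 | 1.11 | 1.33 | 2.00 |
| Necessary for every procedure, $1/\alpha^2$ | 1.02 | 1.11 | 1.23 | 1.78 | 4.00 |
| Sufficient for Huber, $1/I(F_\varepsilon^*)$ | 1.07 | 1.26 | 1.49 | 2.40 | 5.93 |

*Table 1. Observations per parameter.*

At $m=2$, Huber's estimator breaks down at $\varepsilon=0.1924$ [DM15]. Counting parameters suggests that a better procedure might survive until $0.5$. By (2), none survives beyond $1-1/\sqrt2=0.2928\ldots$.

## 2. Reminders

Below, "whp" means with probability tending to one as $n\to\infty$, with $\varepsilon$ and $\lim n/p$ fixed. The letter $\xi$ denotes a standard normal scalar.

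### 2.1 Huber's Minimal Information

Huber's loss is $\rho_\kappa(y)=\min_t\{\kappa|t|+(t-y)^2/2\}$. It satisfies $\kappa|y|-\kappa^2/2\le\rho_\kappa(y)\le\kappa|y|$. We use the formula
$$I(F^*_\varepsilon)=\max_{\kappa>0}\,\{2\alpha\,\mathbb E\rho_\kappa(\xi)-\varepsilon\kappa^2\}. \tag{3}$$
Indeed, the maximizer solves Huber's equation $2\phi(\kappa)/\kappa-2\Phi(-\kappa)=\varepsilon/\alpha$, and the maximum is his value $\alpha(2\Phi(\kappa)-1)$.

The expression in braces is at least $2\alpha\kappa\sqrt{2/\pi}-\kappa^2$. Taking $\kappa=\alpha\sqrt{2/\pi}$ gives
$$I(F_\varepsilon^*)\ge 2\alpha^2/\pi. \tag{4}$$

### 2.2 Face Rings and Spheres

Let $\Delta$ be a finite simplicial complex. Its face ring $\Bbbk[\Delta]$ is the polynomial ring with one variable $y_v$ for each vertex, modulo the monomials whose support is not a face. Counting monomials by support gives the Hilbert series
$$\mathrm{Hilb}(\Bbbk[\Delta];x)=\sum_{F\in\Delta}\Big(\frac{x}{1-x}\Big)^{\#F}. \tag{5}$$
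We need two known theorems.

**Theorem 2.1** ([AP25, Theorem 2]). *If a finite simplicial complex embeds piecewise linearly in a PL manifold, then it is a subcomplex of some triangulation of that manifold.*

**Theorem 2.2** (Hard Lefschetz; [Adi18, PP20], in this form [KX23, Theorem 1.2]). *Let $\Sigma$ be a simplicial homology sphere of dimension $d-1$ over $\mathbb F_2$. Let $\Bbbk=\mathbb F_2(a_{jv})$, where the $a_{jv}$ are indeterminates. Put $t_j=\sum_va_{jv}y_v$ and $H=\Bbbk[\Sigma]/(t_1,\dots,t_d)$. Then $H$ vanishes in degrees above $d$. For $j\le d/2$, multiplication by $(\sum_vy_v)^{d-2j}$ is an isomorphism from $H_j$ to $H_{d-j}$.*

### 2.3 Gaussian Comparison

**Lemma 2.3.** *Let $\Gamma$ be a standard Gaussian matrix with $n$ rows and at most $p$ columns, where $p\to\infty$. Let $g\sim N(0,I_n)$, and let $S\subset\mathbb R^n$ be a closed set independent of both. Suppose that for some fixed $\gamma>0$, whp $\mathrm{dist}(g,S)>(1+\gamma)\sqrt p$. Then whp no unit vector $w$ has $\Gamma w\in S$.*

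To see this, apply Gordon's min-max inequality [Gor88] to $\min_{|w|=1,\,y\in S}\max_{|a|=1}\langle a,\Gamma w-y\rangle$. It bounds the probability of hitting $S$ by $2\,\mathbb P\{\mathrm{dist}(g,S)\le|g'|\}$, where $g'\sim N(0,I_p)$ is independent of $g$. A similar use of the inequality appears in [MZ22].

## 3. Colliding Patterns

### 3.1 Separated Sets

We treat the extra arbitrary outliers of Section 1.4 at the same time. The model with *budget* $b\ge0$ is (1) with $C_s$ replaced by
$$C_s^b=\{u:\ s_iu_i=|u_i|\text{ for all but at most }bn\text{ indices}\}.$$
The budget is zero unless stated otherwise.

**Definition 3.1.** Patterns $s$ and $s'$, possibly equal, *collide* if $u-u'=Xh$ for some $u\in C^b_s$, $u'\in C^b_{s'}$ and $h\ne0$. A set of patterns is *separated* if it contains no colliding pair. Let $\beta_b(X)$ be the largest $\pi_\varepsilon$-probability of a separated set.

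**Lemma 3.2.** *With budget $b$, every estimator and every $V$ satisfy $r(X,\hat\theta,V)\ge(1-\beta_b(X))/2$.*

Proofs are in the Appendix.

### 3.2 Arbitrary Designs

**Proposition 3.3.** *Let $\alpha^2n<p<n$ and $d=n-p$. Suppose a linear map $A:\mathbb R^n\to\mathbb R^d$ is injective on $\bigcup_{s\in\mathcal G}C_s$. Then*
$$\pi_\varepsilon(\mathcal G)\le2\exp\{-\tfrac n2\,\mathrm{kl}(p/n\,\|\,\alpha^2)\}.$$

This is also a converse for compressed sensing. Whatever the matrix and the decoder, recovering all vectors on most sign patterns of density $\varepsilon$ takes at least $(2\varepsilon-\varepsilon^2-o(1))n$ measurements.

### 3.3 Gaussian Designs

The constant $\ln2$ comes from the Mills ratio. Define
$$k(t)=\frac1{\sqrt{\ln2}}\,\frac{\Phi(-|t|)}{\phi(t)}=\frac1{\sqrt{\ln2}}\int_0^\infty e^{-|t|y-y^2/2}\,dy,\qquad f_*(t)=\int_0^tk .$$
The function $k$ is even, positive, bounded and Lipschitz, and $k''$ is bounded on $\mathbb R\setminus\{0\}$. It solves
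$$\chi(t):=tk(t)-k'(t)=\mathrm{sgn}(t)/\sqrt{\ln2}.$$

Let $a_j$ be the orthonormal Hermite coefficients of $\mathrm{sgn}$, so that $\sum_j a_j^2q^j=\frac2\pi\arcsin q$. The equation above says that $k$ has coefficient $a_j/\sqrt{j\ln2}$ in degree $j-1$. Moreover $\sum_j a_j^2/j=\frac2\pi\int_0^1q^{-1}\arcsin q\,dq=\ln2$. Hence
$$\mathbb Ek(\xi)^2=1,\qquad \nu:=\mathbb Ek'(\xi)^2=\frac1{\ln2}-1<0.45,\qquad \mathbb E\chi(\xi)^2=1+\nu. \tag{6}$$
For Lipschitz $\psi$, integration by parts gives $\mathbb E[\chi(\xi)\psi(\xi)]=\mathbb E[k(\xi)\psi'(\xi)]$. In particular $\mathbb E[\chi f_*]=1$ and $\mathbb E|f_*(\xi)|=\sqrt{\ln2}$.

**Proposition 3.4.** *Let $\alpha$ be smaller than an absolute constant, and let $b=\alpha^{1.01}$. If $X$ is Gaussian and $n/p\to m<1/(\alpha^2\ln2)$, then $\mathbb P\{\beta_b(X)\ge1/2\}$ does not tend to one.*

The proof plants a colliding pair, and shows that each member of the pair is close in relative entropy to a pattern drawn independently of $X$.

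## 4. Estimates That Resist

In this section $X$ is Gaussian and $n/p\to m$. Given an odd, nondecreasing, Lipschitz function $f$, set $\ell_{\pm1}=\mp f$ and $\ell_0=|f|$. Define the *margin* of a pattern by
$$\mu_f(s)=\min_{|w|=1}\frac1n\sum_i\ell_{s_i}(x_i\cdot w).$$
For $c>0$, let $\hat\theta_{f,c}$ minimize the distance from $Y-X\theta$ to the union of the cones $C_s$ with $\mu_f(s)\ge c$. Set it to zero if there is no such cone.

**Lemma 4.1.** *Suppose that whp every pattern within Hamming distance $bn$ of $s\sim\pi_\varepsilon$ has margin at least $c$. Then $\hat\theta_{f,c}$ resists $\varepsilon$ with budget $b$. If $f(t)=t$, so does Huber's estimator with any fixed tuning.*

**Proposition 4.2.**

1. *If $mI(F^*_\varepsilon)>1$, Huber's estimator resists $\varepsilon$.*
2. *Fix $\delta>0$, let $\alpha$ be small enough depending on $\delta$, and allow budget $\alpha^{1.01}$. Huber's estimator resists $\varepsilon$ at $m=(1+\delta)\pi/(2\alpha^2)$. For a suitable $c$, the estimator $\hat\theta_{f_*,c}$ resists $\varepsilon$ at $m=(1+\delta)/(\alpha^2\ln2)$.*
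3. *If $\varepsilon<1/2$ and $m>1/(1-2\varepsilon)$, least trimmed squares resists $\varepsilon$.*

Parts 1 and 3 are versions of standard facts from sparse recovery. We include their short proofs.

## 5. Minimax Breakdown

**Theorem 5.1 (Every design, every estimator).** *Let $(1-\varepsilon)^2n<p<n$. Then inequality (2) holds for every $X$ of rank $p$, every estimator and every $V<\infty$.*

*Proof.* Choose $A:\mathbb R^n\to\mathbb R^{n-p}$ with kernel the column space of $X$. A set $\mathcal G$ is separated exactly when $A$ is injective on $\bigcup_{s\in\mathcal G}C_s$. Proposition 3.3 therefore bounds $\beta_0(X)$, and Lemma 3.2 gives (2). ∎

Together with Proposition 4.2(1) and (4), this yields the following.

**Corollary 5.2.** *For every $\varepsilon\in(0,1)$,*
$$\frac1{(1-\varepsilon)^2}\le m^*(\varepsilon)\le m_G(\varepsilon)\le\frac1{I(F_\varepsilon^*)}\le\frac{\pi/2}{(1-\varepsilon)^2}.$$

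Let $m_G^+(\varepsilon)$ be the analogue of $m_G(\varepsilon)$ with budget $(1-\varepsilon)^{1.01}$.

**Theorem 5.3 (Sharp constants).**

1. *As $\varepsilon\to0$, both $m^*(\varepsilon)$ and $m_G(\varepsilon)$ equal $1+2\varepsilon+O(\varepsilon^2)$.*
2. *As $\varepsilon\to1$, we have $(1-\varepsilon)^2\,m_G^+(\varepsilon)\to1/\ln2$.*

*Proof.* Part 1 follows from Corollary 5.2 and Proposition 4.2(3). The upper bound in part 2 is Proposition 4.2(2). For the lower bound, Lemma 3.2 shows that resistance forces $\beta_b(X)\to1$ in probability. Proposition 3.4 excludes this when $m<1/(\alpha^2\ln2)$. ∎

## 6. Discussion

Any procedure that works below $m=1/\alpha^2$ must use an assumption on the sizes of the outliers, such as their independence. Our results do not bear on the computational complexity of the problem under such an assumption.

The threshold in Proposition 3.3 is the best one obtainable from the fact that the complex lies in a sphere. For $d\ge3$, Novik and Zheng [NZ20] construct a $(d-1)$-sphere whose faces are patterns and which contains every pattern with at most $d/2$ nonzero entries. In the notation of the Appendix, its $h$-numbers equal $c_j$ for $j\le d/2$. Its $\pi_\varepsilon$-probability is thus at least $\sum_{j\le d/2}c_jx^j/c(x)$, which tends to one when $m>1/\alpha^2$.

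Three questions remain open.

- We determine $m^*(\varepsilon)$ only up to the factor $\alpha^2/I(F_\varepsilon^*)\le\pi/2$.
- The lower bound in Theorem 5.3(2) uses the small budget. Without it, our results place the limit points of $\alpha^2m_G$ in $[1,1/\ln2]$.
- We do not know an efficient algorithm that attains the constant $1/\ln 2$.

## Appendix: Proofs

### Proof of Lemma 3.2

For each colliding pair fix a witness $(u,u',h)$, scaled so that $|Xh|^2>4pV$. Let $\mathcal U_s\subset C_s^b$ consist of $0$ and the witnesses attached to $s$. There are finitely many witnesses. So for any $\delta>0$, a wide enough Gaussian prior $\Pi$ is within total variation $\delta$ of its translate by each of these $h$.

Let $Q(u)$ be the probability that the loss exceeds $V$ when $\theta\sim\Pi$ and $W=Z+u$. The pairs $(\theta,u)$ and $(\theta+h,u')$ give the same data, and no estimate has loss at most $V$ for both. Hence $Q(u)+Q(u')\ge1-\delta$.

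It follows that the set $\{s:\max_{u\in\mathcal U_s}Q(u)<(1-\delta)/2\}$ is separated. Let Nature answer each $s$ with the maximizing $u\in\mathcal U_s$. The failure probability, averaged over $\Pi$, is then at least $(1-\beta_b(X))(1-\delta)/2$. Let $\delta\to0$. ∎

### Proof of Proposition 3.3

Passing the Lefschetz property to a subcomplex is the device behind the Grünbaum–Kalai–Sarkaria inequality in [Adi18]. The series $c(x)$ below is the one in the Adin–Stanley upper bound for centrally symmetric spheres; see [NZ20]. Our sphere need not be symmetric, and it may have arbitrarily many extra vertices.

**Step 1: a sphere.** Assume $\mathcal G$ is nonempty. Identify a pattern $s$ with the face $\{s_ie_i:s_i\ne0\}$ of $\Diamond$, the boundary complex of the $n$-dimensional cross-polytope. Let $\Delta\subset\Diamond$ be the subcomplex generated by $\mathcal G$.

The cone $0*\Delta$ is a geometric complex contained in $\bigcup_{s\in\mathcal G}C_s$. So $A$ embeds it linearly in $\mathbb R^d$, and hence piecewise linearly in the $d$-sphere. By Theorem 2.1 it is a subcomplex of a triangulated $d$-sphere. The link $\Sigma$ of the vertex $0$ in that triangulation is a homology $(d-1)$-sphere containing $\Delta$.

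**Step 2: two bounds on one ring.** Take indeterminates $a_{jv}$ for $j\le d$ and for all vertices $v$ of $\Sigma$ and of $\Diamond$, the vertices of $\Delta$ being shared. Enlarging the field does not affect Theorem 2.2. Put
$$B=\Bbbk[\Delta]/(t_1,\dots,t_d).$$

First, $B$ is a graded quotient of $\Bbbk[\Sigma]/(t_1,\dots,t_d)$. Surjectivity of a multiplication map passes to quotients. So $B_j=0$ for $j>d$, and
$$\dim B_{d-j}\le\dim B_j\qquad(j\le d/2). \tag{7}$$

Second, $B$ is a quotient of $\Bbbk[\Diamond]/(t_1,\dots,t_d)$. Specializing the indeterminates cannot raise the rank of the relations in any degree, so it cannot lower the dimensions of this quotient. Specialize to $t_j=y_{e_j}+y_{-e_j}$. The ring $\Bbbk[\Diamond]$ is a tensor product of $n$ copies of $\Bbbk[y,y']/(yy')$, each with Hilbert series $(1+x)/(1-x)$. The specialization replaces $d$ of them by $\Bbbk[y]/(y^2)$. Therefore
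$$\dim B_j\le c_j,\qquad\text{where}\quad c(x)=\sum_jc_jx^j=\frac{(1+x)^n}{(1-x)^p}. \tag{8}$$

**Step 3: the Hilbert series as a probability.** Put $x=(1-\alpha)/(1+\alpha)$. Then $x/(1-x)=\varepsilon/(2\alpha)$ and $\alpha=(1-x)/(1+x)$. By (5),
$$\pi_\varepsilon(\Delta)=\alpha^n\,\mathrm{Hilb}(\Bbbk[\Delta];x).$$
A homogeneous basis of $B$ lifts to a set generating $\Bbbk[\Delta]$ as a module over the polynomial ring in $t_1,\dots,t_d$. Hence $\mathrm{Hilb}(\Bbbk[\Delta];x)\le(1-x)^{-d}\sum_jx^j\dim B_j$. Now use (7), (8) and $x<1$:
$$\pi_\varepsilon(\mathcal G)\le\frac{\sum_jx^j\dim B_j}{c(x)}\le\frac{2\sum_{j\le d/2}c_jx^j}{c(x)} .$$

For any $0<t\le x$, the right side is at most
$$2\,\frac{t^{-d/2}c(t)}{x^{-d/2}c(x)}.$$
If $y=(1-a)/(1+a)$, then $y^{-d/2}c(y)=2^da^{-p}(1-a^2)^{-d/2}$. The point $x$ corresponds to $a=\alpha$. Let $t$ correspond to $a=\sqrt{p/n}>\alpha$. The bound becomes
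$$2\Big(\frac{\alpha^2}{p/n}\Big)^{p/2}\Big(\frac{1-\alpha^2}{1-p/n}\Big)^{d/2}=2\exp\{-\tfrac n2\,\mathrm{kl}(p/n\,\|\,\alpha^2)\}.\qquad∎$$

### Proof of Lemma 4.1

Whp $|Z|\le2\sqrt n$, $\|X\|\le3\sqrt n$, and every admissible $U$ lies in a cone $C_s$ with $\mu_f(s)\ge c$. On this event it suffices to bound $\tau=|\hat\theta-\theta|$. Assume $\tau>0$ and put $z=X(\hat\theta-\theta)/\tau$.

For $\hat\theta_{f,c}$, minimality gives $\tau z=U-u'+e$, where $u'\in C_{s'}$, $\mu_f(s')\ge c$ and $|e|\le2|Z|$. The sum $\ell_{s_i}(z_i)+\ell_{s'_i}(-z_i)$ can be positive only if $s_i\ne\mathrm{sgn}\,z_i$ and $s_i'\ne-\mathrm{sgn}\,z_i$. In that case $z_i(U_i-u_i')\le0$, so $\tau|z_i|\le|e_i|$. Summing over $i$,
$$2cn\le2\,\mathrm{Lip}(f)\,\|e\|_1/\tau\le8\,\mathrm{Lip}(f)\,n/\tau .$$

For Huber's estimator with tuning $\kappa$, the bounds on $\rho_\kappa$ give $\|W-\tau z\|_1\le\|W\|_1+\kappa n/2$. With $f(t)=t$, convexity gives $|U_i-t|-|U_i|\ge\ell_{s_i}(t)$. Therefore
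$$cn\tau\le\|U-\tau z\|_1-\|U\|_1\le2\|Z\|_1+\kappa n/2\le(4+\kappa/2)\,n.\qquad∎$$

### Proof of Proposition 4.2

Put $R=1/m$. By Lemma 2.3, it suffices to bound $n^{-1}\sum_i\ell_{s_i}(g_i+v_i)$ from below, uniformly over $|v|\le(1+\gamma)\sqrt p$. Here $\gamma>0$ may be as small as we wish.

**Part 1.** Take $f(t)=t$. The minimum over $t$ of $\kappa\ell_{s_i}(t)+(t-g_i)^2/2$ is $\rho_\kappa(g_i)$ if $s_i=0$, and $-\kappa s_ig_i-\kappa^2/2$ otherwise. By the law of large numbers,
$$\frac{2\kappa}n\sum_i\ell_{s_i}(g_i+v_i)\ge2\alpha\,\mathbb E\rho_\kappa(\xi)-\varepsilon\kappa^2-(1+\gamma)^2R-o_P(1). \tag{9}$$
By (3), the margin is whp bounded away from zero when $R<I(F_\varepsilon^*)$. Apply Lemma 4.1.

**Part 2.** In Huber's case, (9) with $\kappa=\alpha\sqrt{2/\pi}$ gives margin at least $c_\delta\alpha$, where $c_\delta>0$ depends only on $\delta$.

For $f_*$, use $\ell_{s_i}(g_i+v_i)\ge\ell_{s_i}(g_i)-k(g_i)|v_i|-Cv_i^2$ when $s_i\ne0$. Use the Lipschitz bound when $s_i=0$. By (6) and Cauchy–Schwarz,
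$$\frac1n\sum_i\ell_{s_i}(g_i+v_i)\ge\alpha\sqrt{\ln2}-(1+\gamma)(1+C\sqrt\alpha)\sqrt R-CR-o_P(1).$$
At $R=\alpha^2\ln2/(1+\delta)$ this is again at least $c_\delta\alpha$ for small $\alpha$.

It remains to account for the budget. Since $bn\ge p$, a union bound shows that whp every set $J$ of at most $bn$ rows has $\|X_J\|\le C\sqrt{bn\ln(e/b)}$. So changing $bn$ entries of $s$ changes the margin by at most $Cb\sqrt{\ln(e/b)}$. For $b=\alpha^{1.01}$ this is $o(\alpha)$ as $\alpha\to0$. Apply Lemma 4.1.

**Part 3.** Choose $\varepsilon'>\varepsilon$ with $1-2\varepsilon'>R$, and let $N=\lceil(1-2\varepsilon')n\rceil$. For $t\le1$, an $N\times p$ Gaussian matrix satisfies
$$\mathbb P\{\sigma_{\min}\le t(N-p+1)/(e\sqrt N)\}\le t^{N-p+1}$$
by [HMT11, Proposition 10.4]. Take $t$ to be a small constant. Then whp all $N$-row submatrices of $X$ have $\sigma_{\min}\ge c\sqrt n$.

Let $\hat\theta$ minimize the distance from $Y-X\theta$ to the $\varepsilon'n$-sparse vectors. Whp $U$ is such a vector. Then $|X_J(\hat\theta-\theta)|\le2|Z|$ for some set $J$ of $N$ rows, which bounds $|\hat\theta-\theta|$. ∎

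### Proof of Proposition 3.4

Deleting columns can only increase $\beta_b(X)$, so we may assume
$$p/n\to R:=\alpha^2\ln2 .$$
Put $\eta=\alpha^{1/4}$. The constants $C,C_1$ are absolute. We take $\alpha$ small and then $n$ large. Functions act on vectors entrywise, and $\circ$ is the entrywise product.

**The planted law.** Under the null law $\mathbf Q$, take independently a Gaussian $X$, a pattern $s\sim\pi_\varepsilon$ and a uniform unit vector $h\in\mathbb R^p$.

Under the planted law $\mathbf P$, take independently a uniform unit vector $h$, a vector $z\sim N(0,I_n)$ and a uniform $\zeta\in\{\pm1\}^n$. Given these, let $\Gamma$ have i.i.d. $N(0,I_p-hh^{\mathsf T})$ rows. Set
$$a=\frac{\zeta\circ k(z)}{|k(z)|},\qquad T=I_n-(1-\eta)aa^{\mathsf T},\qquad X=zh^{\mathsf T}+T\Gamma .$$
With $\sigma_i=\mathrm{sgn}\,z_i$, choose independently for each $i$
$$(s_i,s_i')=(\zeta_i,\zeta_i),\quad(\sigma_i,0),\quad(0,-\sigma_i)\qquad\text{with probabilities }1-2\alpha,\ \alpha,\ \alpha .$$

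Checking the three cases shows that
$$Xh=z\in C_s-C_{s'}. \tag{10}$$
The substitution $(h,z,s,s')\mapsto(-h,-z,s',s)$ preserves the joint law and fixes $X$. So $(X,s)$ and $(X,s')$ have the same law. We also record
$$\mathbf E[s_i|z_i]=\sqrt R\,\chi(z_i),\qquad\mathbf E[s_i^2|z_i]=1-\alpha,\qquad\mathbf E[s_i\zeta_i|z_i]=1-2\alpha. \tag{11}$$

We prove two lemmas below.

**Lemma A.1.** *An event depending only on $X$ that holds whp under $\mathbf Q$ also holds whp under $\mathbf P$.*

**Lemma A.2.** *$\mathrm{KL}(\mathbf P_{X,s}\|\mathbf Q_{X,s})\le C\eta^{1/3}p$.*

**Conclusion from the lemmas.** Suppose the event $E=\{\beta_b(X)\ge1/2\}$ holds whp under $\mathbf Q$. By Lemma A.1 it holds whp under $\mathbf P$. On $E$, choose a separated set $\mathcal G(X)$ of probability at least $1/2$.

Marton's inequality [Mar86] couples any law $P$ on patterns with $\pi_\varepsilon$ at mean Hamming distance at most $\sqrt{n\,\mathrm{KL}(P\|\pi_\varepsilon)/2}$. Apply it to $\mathbf P_{s|X}$ and to $\pi_\varepsilon(\,\cdot\,|\mathcal G(X))$. By the chain rule, Jensen's inequality and Lemma A.2,
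$$\mathbf E\big[\mathrm{dist}(s,\mathcal G(X))\,1_E\big]\le C\alpha^{1+1/24}n+\sqrt n .$$
The same bound holds for $s'$. For small $\alpha$ the right side is less than $bn/3$.

So with positive probability $E$ holds and both $s$ and $s'$ lie within distance $bn$ of members of $\mathcal G(X)$. By (10), those members collide with budget $b$. This contradicts separation. ∎

### Proof of Lemma A.1

Condition on $(h,z)$, which has the same law under $\mathbf P$ as $(h,Xh)$ has under $\mathbf Q$. Whp $|k(z)|^2\ge n/2$.

Given $a$, the restriction of $X$ to $h^\perp$ has $p-1$ independent columns with covariance $I-(1-\eta^2)aa^{\mathsf T}$. Let $a'$ be formed from an independent copy of $\zeta$. The likelihood ratio of the mixture over $\zeta$ has second moment
$$\mathbb E\big(1-(1-\eta^2)^2\langle a,a'\rangle^2\big)^{-(p-1)/2}\le\mathbb E\exp\{p\ln(1/\eta)\,\langle a,a'\rangle^2\}.$$
The inequality uses the convexity of $t\mapsto-\ln(1-(1-\eta^2)^2t)$ on $[0,1]$.

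The variable $\langle a,a'\rangle$ is a Rademacher sum with variance at most $C/n$. Since $R\ln(1/\eta)$ is small, the second moment is bounded. The lemma follows by Cauchy–Schwarz. ∎

### Proof of Lemma A.2

Let $\mathcal I$ be the mutual information between $h$ and $(X,s)$ under $\mathbf P$. Then
$$\mathrm{KL}(\mathbf P_{X,s}\|\mathbf Q_{X,s})=\mathrm{KL}(\mathbf P_{X,s,h}\|\mathbf Q_{X,s,h})-\mathcal I .$$

Given $z_i$, the entry $s_i$ equals $\sigma_i,-\sigma_i,0$ with probabilities $\frac12,\frac12-\alpha,\alpha$. This costs $\alpha^2/2+O(\alpha^3)$ in relative entropy per row. By convexity, the restriction of $X$ to $h^\perp$ costs at most $\frac p2(\eta^2-1-\ln\eta^2)$. Since $\alpha^2/R=1+\nu$,
$$\mathrm{KL}(\mathbf P_{X,s,h}\|\mathbf Q_{X,s,h})\le p\,[\ln(1/\eta)+\nu/2+C\eta^2].$$
It therefore suffices to prove
$$\mathcal I\ge p\,[\ln(1/\eta)+\nu/2-C\eta^{1/3}]. \tag{12}$$

We show that $(X,s)$ confines $h$ to a small set. Define
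$$G(u)=\frac1{\sqrt{np}}\sum_is_if_*(x_i\cdot u),\qquad\lambda=\mathbb E[\xi\,k(\xi)\chi(\xi)],$$
$$\mathcal A(X,s)=\{u:\ |u|=1,\ \ G(u)\ge1-\eta^2,\ \ |\lambda u-\nabla G(u)|\le\eta+\eta^2\}.$$
The calculation is modeled on those for spherical spin glasses in a strong external field. For Step 2 in particular, compare [HS23].

**Step 1: whp $h\in\mathcal A$.** By (11), $G(h)\to\mathbb E[\chi f_*]=1$ and $\langle h,\nabla G(h)\rangle\to\lambda$. The component of $\nabla G(h)$ in $h^\perp$ is $\Gamma^{\mathsf T}T(s\circ k(z))/\sqrt{np}$. Its squared norm tends to
$$1-\alpha-(1-\eta^2)(1-2\alpha)^2\le\eta^2+3\eta^4<(\eta+\eta^2)^2 .$$

**Step 2: whp every $u\in\mathcal A$ has $|u-h|\le C_1\eta$.** Write $u=qh+\sqrt{1-q^2}\,w$, with $w$ a unit vector in $h^\perp$. Then $Xu=qz+\sqrt{1-q^2}\,T\Gamma w$. To apply Lemma 2.3, replace $\Gamma w$ by $g+v$, where $|v|\le(1+\eta^2)\sqrt p$.

Put $z^q=qz+\sqrt{1-q^2}\,g$, and define
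$$K(q)=\mathbb E[k(z_1)k(z^q_1)]\in[0,1],\qquad\tilde K=\sqrt{1-\eta^2}\,(1-2\alpha)K(q).$$
By (11), integration by parts and the uniform law of large numbers, we have uniformly in $q\in[-1,1]$
$$\frac1{\sqrt{np}}\sum_is_if_*(z_i^q)\to qK(q),\qquad\frac1n|T(s\circ k(z^q))|^2\to1-\alpha-\tilde K^2 .$$
Also $|Tg-g|=O_P(1)$ and $|K(q)-\tilde K|\le C\eta^2$.

Expand $f_*$ around $z^q$. The quadratic remainder contributes at most $C\sqrt R\le C\eta^2$. So whp, for all $q$ and $v$, the substituted value of $G$ is at most
$$q\tilde K+\sqrt{1-q^2}\sqrt{1-\tilde K^2}+C\eta^2=\cos(\vartheta-\vartheta')+C\eta^2,$$
where $q=\cos\vartheta$ and $\tilde K=\cos\vartheta'$ with $\vartheta,\vartheta'\in[0,\pi]$. This can reach $1-\eta^2$ only if $|\vartheta-\vartheta'|\le C\eta$.

The function $K$ is a series in even powers of $q$ with nonnegative coefficients, so it is convex. By (6), $K(1)=1$ and $K'(1)=\nu$. Hence $1-\tilde K\le\nu(1-q)+C\eta^2$. When $|\vartheta-\vartheta'|\le C\eta$, this gives
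$$\sin(\vartheta/2)\le\sin(\vartheta'/2)+C\eta\le\sqrt\nu\,\sin(\vartheta/2)+C\eta .$$
Since $\nu<1$, we get $2\sin(\vartheta/2)<C_1\eta$.

Now let $S$ be the set of vectors whose substitution for $\Gamma w$ gives a value at least $1-\eta^2$ for some $q$ with $2\sin(\vartheta/2)\ge C_1\eta$. Lemma 2.3 applies to $S$. As $|u-h|=2\sin(\vartheta/2)$, the step is proved.

**Step 3: linearization.** Put $M=(np)^{-1/2}X^{\mathsf T}\mathrm{diag}(s\circ k'(z))X$, where $z=Xh$. We claim that whp
$$\sup_{|v|\le C_1\eta}|\nabla G(h+v)-\nabla G(h)-Mv|\le\eta^{4/3}. \tag{13}$$

The density of $\mathbf P_{X,s,h}$ with respect to $\mathbf Q$ is at most $\eta^{-p}\prod_i\mathbf P(s_i|z_i)/\pi_\varepsilon(s_i)$. Since $(1+\nu)/2<1$, the product is whp at most $e^p$ under $\mathbf P$. Put $\Lambda=\ln(1/R)\ge8\ln(1/\eta)$. It thus suffices to show that (13) fails with $\mathbf Q$-probability $O(e^{-p\Lambda})$.

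Outside an event of that probability, Gaussian norm bounds, a union bound and Chernoff's inequality give:

- $\|X\|\le3\sqrt n$;
- $\|X_J\|\le C\sqrt{p\Lambda}$ for every set $J$ of at most $p$ rows;
- at most $C\eta\Lambda n$ indices have $|z_i|\le C_1\eta\Lambda$.

By the second property, for any unit vector $w$, fewer than $p/2$ rows have $|x_i\cdot w|>\Lambda$.

Fix $v$ and a unit vector $w$. The inner product of $w$ with the remainder in (13) is
$$\frac1{\sqrt{np}}\sum_is_i\varrho_i\,(x_i\cdot w),\qquad\varrho_i=k(z_i+x_i\cdot v)-k(z_i)-k'(z_i)\,x_i\cdot v .$$
We always have $|\varrho_i|\le C|x_i\cdot v|$. When $|z_i|>|x_i\cdot v|$, we have $|\varrho_i|\le C|x_i\cdot v|^2$.

At most $p$ rows have $|x_i\cdot v|>C_1\eta\Lambda$ or $|x_i\cdot w|>\Lambda$. By the bound on $\|X_J\|$, they contribute at most $C\eta\Lambda\sqrt R$. Over the other rows,
$$\sum\varrho_i^2(x_i\cdot w)^2\le Cn\eta^3\Lambda^5 .$$

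Under $\mathbf Q$, the $s_i$ are independent and symmetric given $(X,h)$. Apply Hoeffding's inequality, with a union bound over an $R$-net of the $v$'s and a $\frac12$-net of the $w$'s. There are at most $(15/R)^p$ pairs. Outside probability $e^{-p\Lambda}$, the other rows contribute at most $C\eta^{3/2}\Lambda^3$ for every pair.

The remainder is $C/\sqrt R$-Lipschitz in $v$, so leaving the net adds at most $C\sqrt R$. For small $\alpha$ the total is below $\eta^{4/3}$. This proves (13).

**Step 4: the determinant.** Let $H$ be the compression of $\lambda I-M$ to $h^\perp$. We claim that whp
$$\frac1{2p}\ln\det(H^2+\eta I)\ge\nu/2-C\alpha. \tag{14}$$

The matrix $T-I$ has rank one, so it does not affect the limiting spectrum. By the Marchenko–Pastur theorem, the spectral measure of the compression of $M$ converges in probability to a compactly supported law $\mu$. The Cauchy transform $\int(y-t)^{-1}\mu(dt)$ has inverse
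$$\Psi(r)=\frac1r+\frac1R\,\mathbf E\frac{\omega}{1-r\omega},\qquad\omega=\sqrt R\,s_1k'(z_1).$$
Suppose $r>0$, $1/r$ lies outside the support of $\omega$, and $\Psi'(r)<0$. Then $\Psi(r)$ lies outside the support of $\mu$, and the Cauchy transform there equals $r$ [SC95, Section 4].

By (11) and (6),
$$R^{-1}\mathbf E\omega=\mathbb E[\chi k']=\lambda-1-\nu,\qquad R^{-1}\mathbf E\omega^2=(1-\alpha)\nu,\qquad|\omega|\le C\alpha .$$
So on $(0,1.1]$,
$$\Psi(r)=\lambda-1-\nu+1/r+\nu r+O(\alpha),$$
and the error term has derivative $O(\alpha)$. Thus $\Psi'<0$ on this interval, and $\Psi(r_0)=\lambda$ for some $r_0=1+O(\alpha)$.

The function $\ln r+\int\ln(\Psi(r)-t)\,\mu(dt)$ tends to zero as $r\downarrow0$. Its derivative is $1/r+r\Psi'(r)=\nu r+O(\alpha)$. Integrating up to $r_0$ gives
$$\int\ln(\lambda-t)\,\mu(dt)=\nu/2+O(\alpha).$$
The function $\frac12\ln((\lambda-t)^2+\eta)$ is continuous, bounded below, and at least $\ln|\lambda-t|$. Weak convergence now yields (14).

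**Step 5: the volume of $\mathcal A$.** Let $u\in\mathcal A$, and let $v$ be its projection on $h^\perp$. By Step 2, $|v|\le C_1\eta$, and $u-h-v$ is a multiple of $h$ of length at most $C\eta^2$.

The projection of $Mh$ on $h^\perp$ is $\Gamma^{\mathsf T}T(s\circ k'(z)\circ z)/\sqrt{np}$, which whp has norm at most $C$. Let $y_0$ be the projection of $-\nabla G(h)$ on $h^\perp$. Then (13) and the definition of $\mathcal A$ give
$$|y_0+Hv|^2+\eta|v|^2\le\eta^2(1+C\eta^{1/3}).$$

So $v$ lies in an ellipsoid whose volume, relative to the unit ball of $h^\perp$, is at most
$$[\eta^2(1+C\eta^{1/3})]^{(p-1)/2}\det(H^2+\eta I)^{-1/2}.$$
Near $h$, surface area is at most twice projected volume. The area of the whole sphere is at least twice the volume of that unit ball. So by (14), whp the uniform measure of $\mathcal A$ is at most
$$\Theta=\exp\{-p\,[\ln(1/\eta)+\nu/2-C\eta^{1/3}]\}.$$

Consider the event that $h\in\mathcal A(X,s)$ and that $\mathcal A(X,s)$ has measure at most $\Theta$. It holds whp under $\mathbf P$. Its probability is at most $\Theta$ when $h$ is drawn independently of $(X,s)$. By the data processing inequality,
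$$\mathcal I\ge(1-o(1))\ln(1/\Theta)-\ln2 .$$
This gives (12). ∎

## References

[Adi18] K. Adiprasito, *Combinatorial Lefschetz theorems beyond positivity*, arXiv:1812.10454.

[AP25] K. Adiprasito and Z. Patáková, *A higher-dimensional version of Fáry's theorem*, Bull. London Math. Soc. (2025); arXiv:2404.12265.

[DGKLP25] I. Diakonikolas, C. Gao, D. Kane, J. Lafferty and A. Pensia, *Information-computation tradeoffs for noiseless linear regression with oblivious contamination*, arXiv:2510.10665.

[DJM13] D. Donoho, A. Javanmard and A. Montanari, *Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing*, IEEE Trans. Inform. Theory 59 (2013).

[DM15] D. Donoho and A. Montanari, *Variance breakdown of Huber (M)-estimators: $n/p\to m\in(1,\infty)$*, arXiv:1503.02106.

[dNS21] T. d'Orsi, G. Novikov and D. Steurer, *Consistent regression when oblivious outliers overwhelm*, ICML 2021.

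[Don06] D. Donoho, *High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension*, Discrete Comput. Geom. 35 (2006).

[FK01] U. Feige and J. Kilian, *Heuristics for semirandom graph problems*, J. Comput. System Sci. 63 (2001).

[Gor88] Y. Gordon, *On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$*, Lecture Notes in Math. 1317 (1988).

[HMT11] N. Halko, P.-G. Martinsson and J. Tropp, *Finding structure with randomness*, SIAM Review 53 (2011).

[HS23] B. Huang and M. Sellke, *A constructive proof of the spherical Parisi formula*, arXiv:2311.15495.

[Hub64] P. Huber, *Robust estimation of a location parameter*, Ann. Math. Statist. 35 (1964).

[KX23] K. Karu and E. Xiao, *On the anisotropy theorem of Papadakis and Petrotou*, Algebraic Combinatorics 6 (2023); arXiv:2204.07758.

[Mar86] K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inform. Theory 32 (1986).

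[MPW16] A. Moitra, W. Perry and A. Wein, *How robust are reconstruction thresholds for community detection?*, STOC 2016.

[MZ22] A. Montanari and K. Zhou, *High-dimensional projection pursuit: outer bounds and applications to interpolation in neural networks*, COLT 2022.

[NZ20] I. Novik and H. Zheng, *Highly neighborly centrally symmetric spheres*, Adv. Math. 370 (2020).

[PP20] S. Papadakis and V. Petrotou, *The characteristic 2 anisotropicity of simplicial spheres*, arXiv:2012.09815.

[SC95] J. Silverstein and S.-I. Choi, *Analysis of the limiting spectral distribution of large dimensional random matrices*, J. Multivariate Anal. 54 (1995).

[WV12] Y. Wu and S. Verdú, *Optimal phase transitions in compressed sensing*, IEEE Trans. Inform. Theory 58 (2012).
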